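\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}

\title{Optimal Collocated Correlations for the Multivariate Mat\'ern Covariance with Arbitrarily Many Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how strongly the components of a multivariate Mat\'ern random field in $\R^d$ can be correlated when their scale and smoothness parameters are prescribed. For two components, we obtain the largest collocated correlation coefficient $\rho^*$ in closed form. For any number of components, we construct a valid model in which all the pairs simultaneously reach a fixed power of their own bound $\rho^*$, with an exponent that depends only on $d$. When the smoothness parameters lie in a compact interval, all the pairs reach $\rho^*$ up to a logarithmic factor. This factor can be replaced by a constant if and only if $d/2$ is not interior to the interval. For a common smoothness, an explicit parameterization has an exponent below $1.18$. There is no loss at all when this smoothness is $d/2$, or when the components have arbitrary smoothness and a common length scale.
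\end{abstract}

\section{Introduction}

\subsection{Motivation and Context}

Geochemical surveys and ore body models involve dozens of coregionalized variables, which are often strongly correlated although they differ in range and in regularity. The multivariate Mat\'ern model of \citet{GKS} was designed for such data: every direct and cross-covariance is a Mat\'ern function with its own parameters. The direct parameters can be inferred one variable at a time. One must then select cross-parameters that make the model valid, i.e., positive semidefinite, and this caps the collocated correlation coefficients. \citet{BHP} proposed the height of this cap as a criterion of flexibility for multivariate models.

\subsection{Restrictions on the Collocated Correlations: State of the Art}

For $p=2$ components and fixed cross-parameters, the exact cap is given by \citet[Theorem 3]{GKS}. For $p>2$, sufficient validity conditions are due to \citet{GKS}, \citet{Du}, \citet{AGS} and \citet{EPW}. The last authors stressed that the earlier conditions can force the components to be almost uncorrelated, and gave broader conditions with higher caps. The parameterization of \citet{AGS} remains in use for large $p$; see \citet{CRE} for an application with $36$ variables. Other authors give up the Mat\'ern form of the cross-covariances \citep{BW,YSH}.

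These works leave a basic question unanswered. Is a low cap caused by the direct covariances, by the number of components, or only by the sufficient condition that was used? An answer requires optimizing over the cross-parameters, and then deciding how much of the optimum of each pair survives when arbitrarily many components have to be mutually compatible.

\subsection{Our Contribution}

We show that the number of components costs little. Let $\rho^*_{ij}$ be the largest correlation that components $i$ and $j$ can have in a \emph{bivariate} Mat\'ern model. No $p$-variate Mat\'ern model can exceed it. Table~\ref{map} lists what can be reached by all the pairs at once, with constants that do not depend on $p$. The last three rows are the main result. The uniform exponent in the third-to-last row is out of reach of the conditions cited above (Proposition~\ref{old}). Its proof combines a new Laplace representation of the Mat\'ern spectral density with a method for gluing different parameterizations.

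\begin{table}[ht]
\centering\small
\begin{tabular}{lll}\toprule
Direct parameters & Attained by all pairs, for any $p$ & Theorem\\ \midrule
Common length scale, any smoothness & $\rho_{ij}=\rho^*_{ij}$ & \ref{explicit}A\\
Smoothness $d/2$, any scales & $\rho_{ij}=\rho^*_{ij}$ & \ref{parsim}\\
Common smoothness, any scales & $\rho_{ij}\ge(\rho^*_{ij})^{1.18}$ & \ref{parsim}\\
No restriction & $\rho_{ij}\ge(\rho^*_{ij})^{C}$ & \ref{main}A\\
Smoothness in a compact interval $I$ & $\rho_{ij}\ge\rho^*_{ij}\,(1-C\log\rho^*_{ij})^{-N}$ & \ref{main}B\\
Same, with $d/2$ not interior to $I$ (necessary) & $\rho_{ij}\ge c\,\rho^*_{ij}$ & \ref{main}C\\ \bottomrule
\end{tabular}
\caption{Summary of the results. The bound $\rho^*_{ij}$ is computed in Theorem~\ref{biv}.}\label{map}
\end{table}

Section~\ref{back} sets the notation and Section~\ref{results} states the theorems. Section~\ref{compare} compares them with earlier conditions, and Section~\ref{concl} concludes. Lemmas and proofs are in Appendices~\ref{appA} to~\ref{appC}.

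\section{Background}\label{back}

\subsection{The Mat\'ern Correlation and its Spectral Peak}

The Mat\'ern correlation with scale parameter $\alpha>0$ and smoothness $\nu>0$ is
\[
k(\boldsymbol h;\alpha,\nu)=\frac{2^{1-\nu}}{\Gamma(\nu)}(\alpha\|\boldsymbol h\|)^\nu\mathcal K_\nu(\alpha\|\boldsymbol h\|),\qquad \boldsymbol h\in\R^d .
\]
Throughout, $\delta=d/2$, $a=\alpha^2$ and $\mu=\nu+\delta$. The spectral density is $\pi^{-\delta}f(\|\boldsymbol\omega\|^2)$, where
\[
f(t)=f(t;a,\nu)=\frac{\Gamma(\mu)}{\Gamma(\nu)}\,\frac{a^\nu}{(a+t)^{\mu}},\qquad \int_0^\infty t^{\delta-1}f(t)\,dt=\Gamma(\delta).
\]
The function $\log(t^\delta f(t))$ is strictly concave in $\log t$. The maximum of $t^\delta f(t)$ is reached at $t=\delta a/\nu$ and equals
\[
P(\nu)=\frac{\delta^\delta\,\Gamma(\mu)\,\nu^\nu}{\Gamma(\nu)\,\mu^\mu}.
\]
The function $P$ is strictly increasing, because $\log\nu-\Gamma'(\nu)/\Gamma(\nu)$ is strictly decreasing. For $\nu$ in a bounded set,
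\begin{equation}\label{tent}
t^\delta f(t)\asymp\nu\exp(-\nu s_+-\delta s_-),\qquad s=\log(t/a),
\end{equation}
where $s_\pm=\max(\pm s,0)$ and $\asymp$ means equality up to constant factors. The quantity $\sqrt{2\nu}/\alpha$ is the usual length scale.

\subsection{The Multivariate Model}

The $p$-variate Mat\'ern model is $[\sigma_{ij}\,k(\boldsymbol h;\alpha_{ij},\nu_{ij})]_{i,j=1}^p$, with symmetric parameter matrices. We abbreviate the direct parameters to $(a_i,\nu_i)$ and their densities to $f_i$. The collocated correlations are $\rho_{ij}=\sigma_{ij}/\sqrt{\sigma_{ii}\sigma_{jj}}$. By Cram\'er's criterion, the model is valid if and only if the coherence matrix \citep{Kleiber}
\begin{equation}\label{cramer}
[\rho_{ij}\,r_{ij}(t)]_{i,j=1}^p,\qquad r_{ij}(t)=\frac{f(t;a_{ij},\nu_{ij})}{\sqrt{f_i(t)f_j(t)}},
\end{equation}
is positive semidefinite for all $t>0$. By Schur's product theorem, a valid model stays valid when $\rho_{ij}$ is replaced by $\rho_{ij}R_{ij}$, for any correlation matrix $[R_{ij}]$. Each construction below therefore yields a parametric family with a free correlation matrix.

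We define $\rho^*_{ij}$ as the supremum of $|\rho_{ij}|$ over all the valid bivariate Mat\'ern models with direct parameters $(a_i,\nu_i)$ and $(a_j,\nu_j)$.

\subsection{Averaged Parameters and Laplace Transforms}

If $F$ is the Laplace transform of a nonnegative measure on $\R^m$, every matrix $[F((z_i+z_j)/2)]$ is a Gram matrix. This applies to completely monotonic functions. We also use the fact that $e^{-h}$ is completely monotonic whenever the derivative of $h$ is \citep{SSV}.

For a single pair, we write $(a,\nu)$ and $(a',\nu')$ for the direct parameters, $f$ and $f'$ for their densities, a bar for averages, and $a_\times,\nu_\times,f_\times,r$ for the cross quantities. Let $\cJ[F]=\frac12(F(\nu)+F(\nu'))-F(\bar\nu)$ and
\begin{gather*}
A=\cJ[-\log P],\qquad A_0=\cJ[\log\Gamma(\nu)-\nu\log\nu],\qquad A_1=\cJ\Big[\log\frac{\Gamma(\nu)\mu^\delta}{\Gamma(\mu)}\Big],\\
\Delta=\log\frac{a'/\nu'}{a/\nu},\qquad L(u)=\log\cosh\frac u2,\qquad J(v)=\bar\nu\log\frac{\nu+\nu'e^v}{\nu+\nu'}-\frac{\nu'v}{2}.
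\end{gather*}

\section{Largest Collocated Correlations of the Multivariate Mat\'ern Model}\label{results}

We start with the benchmark, which is a ratio of two spectral peaks.

\begin{theorem}[two components]\label{biv}
One has
\[
\rho^*=\frac{\max_{t>0}\,t^\delta\sqrt{f(t)f'(t)}}{P(\bar\nu)}.
\]
The maximum is reached at the positive root $t_0$ of $2\bar\nu t^2+[(\nu-\delta)a'+(\nu'-\delta)a]\,t-2\delta aa'=0$. The value $\rho^*$ is attained if and only if $\nu_\times=\bar\nu$ and $a_\times=\bar\nu t_0/\delta$, and the coherence then equals $1$ at $t_0$.
\end{theorem}

The next theorem gives two new validity conditions for components with unequal smoothness.

\begin{theorem}[explicit conditions]\label{explicit}
Let $\nu_{ij}=(\nu_i+\nu_j)/2$.
\begin{itemize}
\item[(A)] Suppose that $a_{ij}/\nu_{ij}$ does not depend on $(i,j)$. The model is valid if and only if $[\sigma_{ij}P(\nu_{ij})]$ is positive semidefinite. In particular, it is valid with $\rho_{ij}=\rho^*_{ij}$ for all $i,j$.
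\item[(B)] Let the direct parameters be arbitrary and $\mu_{ij}/a_{ij}=(\mu_i/a_i+\mu_j/a_j)/2$. The model is valid if $\big[\sigma_{ij}\,\Gamma(\mu_{ij})\,\mu_{ij}^2\,a_{ij}^{-\delta-2}/\Gamma(\nu_{ij})\big]$ is positive semidefinite.
\end{itemize}
\end{theorem}

\begin{theorem}[common smoothness]\label{parsim}
Let $\nu_{ij}=\nu$ for all $i,j$, and $\xi=\min(\nu/\delta,\delta/\nu)$. Put $\kappa=\xi^2/(1+\xi)$ if $\nu\le\delta$, and $\kappa=1-\xi^2/(1+\xi)$ otherwise. With $X_{ij}=|\log(\alpha_i/\alpha_j)|$, the model
\[
a_{ij}=\frac{a_i^{1-\kappa}+a_j^{1-\kappa}}{a_i^{-\kappa}+a_j^{-\kappa}},\qquad
\rho_{ij}=\cosh(\kappa X_{ij})^{-\delta}\cosh((1-\kappa)X_{ij})^{-\nu}
\]
is valid for every $p$, and
\[
\rho_{ij}\ge(\rho^*_{ij})^{\gamma},\qquad \gamma=1+\frac{\xi(1-\xi)}{1+\xi}\le4-2\sqrt2<1.18 .
\]
If $\nu=d/2$, then $\alpha_{ij}=\sqrt{\alpha_i\alpha_j}$ and $\rho_{ij}=\rho^*_{ij}=\big(2\sqrt{\alpha_i\alpha_j}/(\alpha_i+\alpha_j)\big)^d$. For any other $\nu$, there are three scales for which no valid Mat\'ern model attains the three bounds $\rho^*_{ij}$ together.
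\end{theorem}

We now let the scales and the smoothness vary together.

\begin{theorem}[full model]\label{main}
Let $d\ge1$.
\begin{itemize}
\item[(A)] There is a constant $C=C(d)$ such that, for every $p$ and all direct parameters, some valid multivariate Mat\'ern model with these direct parameters satisfies
\[
\rho_{ij}\ge(\rho^*_{ij})^{C}\qquad\text{for all }i,j.
\]
\item[(B)] Let $I=[\nu_-,\nu_+]\subset(0,\infty)$. There are an absolute constant $N$ and a constant $C=C(d,I)$ such that, for every $p$ and all direct parameters with $\nu_i\in I$, some valid multivariate Mat\'ern model with these direct parameters satisfies
\[
\rho_{ij}\ge\rho^*_{ij}\,\big(1+C\log(1/\rho^*_{ij})\big)^{-N}\qquad\text{for all }i,j.
\]
Conversely, every stationary field with these direct covariances, whatever its cross-covariances, has $|\rho_{ij}|\le C\rho^*_{ij}(1+\log(1/\rho^*_{ij}))$.
\item[(C)] If $d/2\notin(\nu_-,\nu_+)$, one can achieve $\rho_{ij}\ge c\,\rho^*_{ij}$ with $c=c(d,I)>0$. If $d/2\in(\nu_-,\nu_+)$, then for every $p\ge2$ there are direct parameters with $\nu_i\in I$ for which every valid Mat\'ern model has a pair with $|\rho_{ij}|\le C(d,I)\,p^{-1/2}\rho^*_{ij}$. Moreover, (B) is false for $N<1/2$.
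\end{itemize}
In the models constructed, $\nu_{ij}=(\nu_i+\nu_j)/2$, and $a_{ij}$ and $\rho_{ij}$ depend on the direct parameters of components $i$ and $j$ only.
\end{theorem}

\section{Comparison with the Conditions of Apanasovich et al. and Emery et al.}\label{compare}

\subsection{General Statements}

Two earlier sets of conditions allow both the direct scales and the direct smoothness parameters to differ.
\begin{itemize}
\item[(i)] \citet{AGS} require $[a_{ij}]$ to be conditionally negative semidefinite, $\nu_{ij}-\bar\nu$ to be nonnegative and of a special form involving a constant $\delta_0\ge0$, and $[\sigma_{ij}\Gamma(\mu_{ij})a_{ij}^{\delta_0+\bar\nu}/(\Gamma(\nu_{ij})\Gamma(\bar\mu))]$ to be positive semidefinite.
\item[(ii)] \citet[Theorem 2B, which contains their Theorem 3]{EPW} require $[\psi_{ij}]$, $[\nu_{ij}]$ and $[a_{ij}\psi_{ij}-\nu_{ij}]$ to be conditionally negative semidefinite for some $\psi_{ij}>0$, and $[\sigma_{ij}\psi_{ij}^{\mu_{ij}}a_{ij}^{\nu_{ij}}e^{-\nu_{ij}}/\Gamma(\nu_{ij})]$ to be positive semidefinite.
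\end{itemize}

\begin{prop}\label{old}
Under (i) or (ii), every pair satisfies $|\rho|\le e^{-A_0}$. For a common length scale and $\nu'=\nu^2\to\infty$, this bound tends to $0$, whereas $\rho^*\to1$.
\end{prop}

Thus neither set of conditions yields Theorem~\ref{main}A with any exponent. The model of Theorem~\ref{parsim}, on the other hand, does satisfy (ii) for a suitable $[\psi_{ij}]$. What is new there is the choice of the parameters and its near-optimality.

\subsection{First Example}

Let $d=2$, and consider a pair with $\alpha_j/\alpha_i=10$ in a model with common smoothness and any number of components. The table gives the caps for the arithmetic mean of the $a_i$ \citep{AGS}, for their harmonic mean (\citealp[Example 1]{EPW}; see also \citealp{PS}), and for Theorem~\ref{parsim}.
\begin{center}
\begin{tabular}{ccccc}\toprule
$\nu$ & arithmetic & harmonic & Theorem~\ref{parsim} & $\rho^*$\\ \midrule
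$1/2$ & 0.4450 & 0.1980 & 0.4989 & 0.5025\\
$1$ & 0.1980 & 0.1980 & 0.3306 & 0.3306\\
$3/2$ & 0.0881 & 0.1980 & 0.2737 & 0.2753\\ \bottomrule
\end{tabular}
\end{center}

\subsection{Second Example}

Let $d=2$, and consider a pair with smoothness $1/2$ and $5/2$ in a model with a common length scale. Conditions (i) and (ii) give at most $0.831$, whatever the cross-parameters. Theorem~\ref{explicit}A gives the optimum $0.873$, for any number of components.

\section{Conclusions}\label{concl}

The caps on the collocated correlations of the multivariate Mat\'ern model are essentially a bivariate phenomenon. With suitable cross-parameters, any number of components can be accommodated at the cost of a fixed power. For smoothness parameters in a compact interval, the cost is at most a logarithmic factor, even relative to models with arbitrary cross-covariances. Since the constructions act pair by pair, letting the direct parameters vary in space also gives nonstationary covariances.

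Theorems~\ref{explicit} and~\ref{parsim} are ready for use in estimation. The constants in Theorem~\ref{main} have not been optimized, and the best $N$ is not known. Nor do we describe the whole set of attainable correlation matrices.

\appendix

\section{Technical Lemmas}\label{appA}

In the appendices, $c$ and $C$ are positive constants that depend only on $d$, and on $I$ when an interval is given. We put
\[
D=-\log\rho^*,\qquad x=\log(a/\mu),\qquad y=(\nu,x),\qquad \hat\nu=\min(\nu,1).
\]
Note that $L(u)\asymp\min(u^2,|u|)$ and $|u|/2-\log2\le L(u)\le|u|/2$.

The first lemma is a special case of \citet[Theorem 2B]{EPW}.

\begin{lem}\label{mean}
Let $\chi_i>0$, $\nu_{ij}=(\nu_i+\nu_j)/2$ and $a_{ij}=(\chi_ia_i+\chi_ja_j)/(\chi_i+\chi_j)$. The model is valid when each pair has
\[
\rho=\exp\{-A_0-\delta L(u)-J(\Delta-u)\},\qquad u=\log(\chi/\chi').
\]
\end{lem}

\begin{proof}
Put $\phi=\chi a$ and $M=\phi^\nu\chi^\delta/\Gamma(\nu)$. Then $f(t)=M\int_0^\infty s^{\mu-1}e^{-s(\phi+t\chi)}ds$, and $f_\times$ is given by the same formula at the average of $(\nu,\phi,\chi)$. The integral is a Laplace transform in these variables, so $\rho=\sqrt{MM'}/M_\times$ is valid. The stated form follows from
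\[
-\log M=(\log\Gamma(\nu)-\nu\log\nu)+\nu\log(\nu/\phi)-\delta\log\chi.\qedhere
\]
\end{proof}

\begin{lem}\label{laplace}
For each $t>0$, the function $F_t(\mu,b)=b^{-2}(1+tb/\mu)^{-\mu}$ on $(0,\infty)^2$ is the Laplace transform $\int e^{-\mu u-bv}\,\pi_t(du,dv)$ of a nonnegative measure.
\end{lem}

\begin{proof}
By scaling, take $t=1$. Let $X$ be gamma distributed with shape and rate $\mu$. Then $F_1=\int_0^\infty e^{-bv}\,\mathbb E(v-X)_+\,dv$, so it suffices to show that $\mathbb E(v-X)_+$ is completely monotonic in $\mu$.

The density of $X$ is $\mu\,q(\mu)e^{-\mu H(v)}/v$, where $H(v)=v-1-\log v\ge0$ and $q(\mu)=\mu^\mu e^{-\mu}/\Gamma(\mu+1)$. For $v\ne1$,
\[
\mathbb E(v-X)_+=(v-1)_++q(\mu)\,|v-1|\int_{R_v}\frac{e^{-\mu H(s)}}{(s-1)^2}\,ds,
\]
with $R_v=(0,v)$ if $v<1$ and $R_v=(v,\infty)$ if $v>1$. Indeed, the second derivative in $v$ of either side is the density. After subtracting $(v-1)_+$, both sides and their first derivatives vanish at $0$ and at $\infty$.

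Finally, $q$ is completely monotonic, because
\[
-\frac{d}{d\mu}\log q=\int_0^\infty e^{-\mu s}\Big(\frac1s-\frac1{e^s-1}\Big)ds .
\]
Complete monotonicity is preserved by products and mixtures.
\end{proof}

The next lemma relies on Theorem~\ref{biv}, whose proof uses none of the lemmas.

\begin{lem}\label{est}
One has $J\ge\min(\nu,\nu')L$, with equality if $\nu=\nu'$, and $J$ is Lipschitz with constant $\max(\nu,\nu')/2$. Furthermore,
\begin{gather}
D=A+\min_u\{\delta L(u)+J(\Delta-u)\},\label{infconv}\\
A+A_1+\min(\hat\nu,\hat\nu')\,L(x'-x)\le CD,\label{E1}\\
|\log(\hat\nu/\hat\nu')|+\hat\nu\,(x'-x)_+\le C(1+D),\label{E2}\\
A_0+J(\Delta)+L(\log(\nu/\nu'))\le CD\qquad\text{if }\nu,\nu'\le1.\label{E3}
\end{gather}
Also, $A$ increases with the interval between $\nu$ and $\nu'$, and $A\ge c(\nu-\nu')^2$ on bounded sets.
\end{lem}

\begin{proof}
Let $\eta(s)=e^s-1-s\ge0$. Minimization in one variable gives
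\[
J(v)=\tfrac12\min_s\{\nu\eta(s)+\nu'\eta(s+v)\},\qquad
-\log\frac{t^\delta f(t)}{P(\nu)}=\min_s\{\nu\eta(s)+\delta\eta(s+z)\},
\]
where $z=\log(\nu t/(\delta a))$. Hence $J$ is nondecreasing in $\nu$ and in $\nu'$, and it equals $\nu L$ when $\nu=\nu'$. For the second component, $z$ becomes $z-\Delta$. By Theorem~\ref{biv}, $D-A$ is the minimum over $(z,s,s')$ of
\[
\tfrac12\{\nu\eta(s)+\nu'\eta(s')\}+\tfrac\delta2\{\eta(s+z)+\eta(s'+z-\Delta)\}.
\]
Fixing $v=s'-s$ and minimizing over $z$, then over $s$, gives $J(v)+\delta L(\Delta-v)$. This proves \eqref{infconv}.

Differentiation gives $-\nu'/2<dJ/dv<\nu/2$ and $0<d^2J/dv^2\le\bar\nu/4$. As $J\ge0$, it follows that $(dJ/dv)^2\le\bar\nu J/2$, and therefore
\[
J(v+u)\le2J(v)+\bar\nu\min(u^2/4,|u|).
\]
Let $\hat J\le J$ be the function $J$ with parameters $(\hat\nu,\hat\nu')$. Applying the last inequality to $\hat J$ and using \eqref{infconv}, we obtain
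\begin{equation}\label{hatJ}
A+\hat J(\Delta)\le CD,\qquad \hat J(\Delta)\ge\min(\hat\nu,\hat\nu')L(\Delta),\qquad \hat J(\Delta)\ge\tfrac12\hat\nu\Delta-\log(1+\hat\nu/\hat\nu').
\end{equation}

Next, $\cJ[F]$ is the integral of the second derivative of $F$ against the weight $\frac12\min(|s-\nu|,|s-\nu'|)$, between $\nu$ and $\nu'$. The second derivative of $-\log P$ is
\[
\int_0^\infty e^{-\nu s}(1-e^{-\delta s})\Big(\frac{s}{1-e^{-s}}-1\Big)ds\asymp\frac1{\nu^2(1+\nu)} .
\]
This gives the last sentence of the lemma. The second derivative of $\log(\Gamma(\nu)\mu^\delta/\Gamma(\mu))$ exceeds it by $\delta^2/(\nu\mu^2)$, so $A_1\le CA$. The same comparison gives $A_0+L(\log(\nu/\nu'))\le CA$ when $\nu,\nu'\le1$, whence \eqref{E3}. For $\zeta=\log(\mu/\nu)$ it gives
\[
CA\ge\cJ[\zeta]=L(\log(\nu'/\nu))-L(\log(\mu'/\mu))\ge L(\zeta'-\zeta),
\]
because $L$ is superadditive on $[0,\infty)$. Since $\Delta=x'-x+\zeta'-\zeta$ and $\zeta=-\log\hat\nu+O(1)$, the bounds \eqref{E1} and \eqref{E2} follow from \eqref{hatJ}.
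\end{proof}

\section{Positive Semidefiniteness under Smooth Perturbations}\label{appB}

The arguments of this appendix are in the spirit of G{\aa}rding's inequality. Let $w(s)=(1+|s|)e^{-|s|}$, a $C^2$ function with Fourier transform $4/(1+\omega^2)^2$. On $\R^2$, put $W(z)=w(z_1)w(z_2)$ and $\cL=(1-\partial_1^2)(1-\partial_2^2)$.

\begin{lem}\label{garding}
Let $\mathcal G$ be a family of smooth symmetric functions on $\R^2\times\R^2$ with $G(y,y)=1$, whose derivatives of orders $0$ to $8$ are bounded by $B(1+|y-y'|)^n$. There are $M\ge1$ and an even $C^2$ function $V$, with $V(0)=1$ and $\inf_zV(z)(1+|z|)^{2n+4}>0$, such that
\[
V(y-y')\,G(y,y')-\tfrac14W(M(y-y'))
\]
is a positive semidefinite kernel for all $G\in\mathcal G$.
\end{lem}

\begin{proof}
Write a test function as $\cL\Psi$, with $\Psi$ a Schwartz function. The quadratic form of a kernel $K$ at $\cL\Psi$ is $Q(K)=\langle\cL_y\cL_{y'}K,\Psi\otimes\Psi\rangle$. In particular, $Q(W)=16\|\Psi\|_2^2$.

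Let $G_M(y,y')=G(y/M,y'/M)$. The derivatives of orders $0$ to $8$ of $G_M-1$ are $O(M^{-1}(1+|y-y'|)^{n+1})$. The derivatives of $W$ of order at most $4$ in each coordinate are finite measures with exponential decay. By Leibniz's rule, $Q(W(G_M-1))$ is a finite sum of terms
\[
\int m(dz)\int S(y,y-z)\,\Psi(y)\Psi(y-z)\,dy,
\]
where $m$ is such a measure and $S$ is a derivative of $G_M-1$. By the Cauchy--Schwarz inequality, this sum is $O(M^{-1})\|\Psi\|_2^2$. In the same way, $Q((1+|y-y'|^2)^{-n-2}G_M)=O(1)\|\Psi\|_2^2$.

For $M$ large and $\epsilon\in(0,1]$ small, the kernel $\{W+\epsilon(1+|y-y'|^2)^{-n-2}\}G_M-W/2$ is thus positive semidefinite. Take $V(z)=\{W(Mz)+\epsilon(1+M^2|z|^2)^{-n-2}\}/(1+\epsilon)$.
\end{proof}

\begin{lem}\label{couple}
Let $U(y,x')$, with $y=(\nu,x)\in\R^2$ and $x'\in\R$, be a smooth function with values in a Hilbert space. Suppose that it vanishes for $\nu$ outside a bounded interval, and that its derivatives of orders $0$ to $6$ have norm at most $B(1+|x-x'|)^{-2}$. For all points $y_i,x_j$, real numbers $c_i$ and vectors $e_j$,
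\[
\Big|\sum_{i,j}c_i\langle U(y_i,x_j),e_j\rangle\Big|^2\le B'\sum_{i,k}c_ic_kW(M(y_i-y_k))\;\sum_{j,l}w(x_j-x_l)\langle e_j,e_l\rangle,
\]
where $B'$ depends only on $B$, $M$ and the interval.
\end{lem}

\begin{proof}
Rescaling $y$, we may use $W(y_i-y_k)$; the bound on $U$ stays integrable in each of $y$ and $x'$, uniformly in the other. Let $\Psi$ and $\Xi$ be the square integrable solutions of $\cL\Psi=\sum_ic_i\delta_{y_i}$ and $(1-\partial^2)\Xi=\sum_je_j\delta_{x_j}$, where $\delta_y$ is a Dirac mass. The two sums on the right are $16\|\Psi\|_2^2$ and $4\|\Xi\|_2^2$. The sum on the left equals $\iint\Psi(y)\langle\cL_y(1-\partial_{x'}^2)U(y,x'),\Xi(x')\rangle\,dy\,dx'$. Schur's test concludes the proof.
\end{proof}

We call a choice of cross-parameters \emph{regular} if $\nu_\times=\bar\nu$, if $a_\times$ is symmetric and equals $a$ when $y=y'$, and if $\log(a_\times/a)$ is a smooth function of $(\nu,\nu',x-x')$ whose derivatives of orders $0$ to $8$ grow at most polynomially in $x-x'$, locally uniformly in $(\nu,\nu')$.

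\begin{lem}\label{regular}
For a regular choice and $\nu,\nu'$ in a compact interval, the conclusion of Lemma~\ref{garding} holds for the family $G_t=r(t)/r(a_\times)$, $t>0$. The exponent $n$ depends only on the degree of the polynomial growth. The interval may contain $0$ if the choice is regular for $\nu,\nu'>-\delta$.
\end{lem}

\begin{proof}
Let $\ell(s)=\log(1+e^s)$ and
\[
E_t(a,\tilde a)=\ell(\log(t/a))-\ell(\log(t/\tilde a))-\ell(\log(\tilde a/a))+\log2 .
\]
As $\ell$ is subadditive, $E_t\le\log2$. Also $|E_t|\le2|\log(\tilde a/a)|+\log 2$, and the derivatives of $E_t$ of each positive order in $(\log a,\log\tilde a)$ are bounded uniformly in $t$. Now
\[
\log G_t=\tfrac\mu2E_t(a,a_\times)+\tfrac{\mu'}2E_t(a',a_\times),
\]
an expression that makes sense for $\mu,\mu'>0$. So $G_t$ is bounded and its derivatives grow polynomially, uniformly in $t$. Extend $G_t$ to $\R^2\times\R^2$ by composing $\nu$ and $\nu'$ with a smooth map that fixes the interval, sends $\R$ into a slightly larger one, and has bounded derivatives.
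\end{proof}

\section{Proofs}\label{appC}

\begin{proof}[Proof of Theorem~\ref{biv}]
Validity means that $|\rho|f_\times\le\sqrt{ff'}$ everywhere. If $\rho\neq0$, letting $t\to\infty$ gives $\nu_\times\ge\bar\nu$, as observed by \citet{GKS}. At $t_\times=\delta a_\times/\nu_\times$,
\begin{equation}\label{peak}
|\rho|P(\bar\nu)\le|\rho|P(\nu_\times)\le t_\times^\delta\sqrt{f(t_\times)f'(t_\times)}.
\end{equation}
This gives the upper bound. Equality in that bound forces $\nu_\times=\bar\nu$ and $t_\times=t_0$, where $t_0$ is the unique maximizer of $t^\delta\sqrt{ff'}$. With $B=\mu/(a+t_0)$ and $B'=\mu'/(a'+t_0)$, this maximizer is characterized by $\bar B=\delta/t_0$, which is the stated quadratic equation.

Conversely, take $\nu_\times=\bar\nu$ and $a_\times=\bar\nu t_0/\delta$, so that $\bar\mu/(a_\times+t_0)=\bar B$. One has
\[
\log\frac{f(t)}{f(t_0)}=-\mu\log\Big(1+(t-t_0)\frac B\mu\Big),
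\]
and likewise for $f'$ and $f_\times$, with $(\mu',B')$ and $(\bar\mu,\bar B)$. The right-hand side is the perspective of a convex function, so it is convex in $(\mu,B)$. Therefore $r(t)\le r(t_0)$ for all $t$, and $\rho=1/r(t_0)$ is valid. This is the announced value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
(A) All the entries have their peak at the same point $t_0=\delta a_{ij}/\nu_{ij}$. Evaluating the spectral matrix at $t_0$ proves necessity. With $s=\delta(t/t_0-1)>-\delta$, one has $f(t)/f(t_0)=(1+s/\mu)^{-\mu}$ and
\[
\frac{d}{d\nu}\,\mu\log(1+s/\mu)=\int_0^s\frac{u\,du}{(\nu+\delta+u)^2}.
\]
This is completely monotonic in $\nu>0$ for both signs of $s$. Hence so is $(1+s/\mu)^{-\mu}$; see \citet{AB} for functions of this type. The matrix $[f_{ij}(t)/f_{ij}(t_0)]$ is then positive semidefinite, and Schur's product theorem proves sufficiency. By Theorem~\ref{biv}, $\rho^*_{ij}=\sqrt{P(\nu_i)P(\nu_j)}/P(\nu_{ij})$, which satisfies the condition.

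(B) With $b=\mu/a$, one has $f(t)=\Gamma(\mu)\mu^2a^{-\delta-2}F_t(\mu,b)/\Gamma(\nu)$. The cross-parameters are the averages of $(\mu,b)$. Apply Lemma~\ref{laplace} and Schur's product theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parsim}]
Validity is Lemma~\ref{mean} with $\chi_i=a_i^{-\kappa}$. Let $X=X_{ij}$ and $\epsilon=\xi^2/(1+\xi)$. By \eqref{infconv}, $D$ and $-\log\rho$ equal $\max(\nu,\delta)$ times, respectively,
\begin{align*}
F(X)&=\min_u\{\xi\log\cosh u+\log\cosh(X-u)\},\\
G(X)&=\xi\log\cosh((1-\epsilon)X)+\log\cosh(\epsilon X).
\end{align*}
Put $Y=X/(1+\xi)$. The slope $s=dF/dX$ satisfies
\[
X=\operatorname{artanh}(s/\xi)+\operatorname{artanh}s\le(1+\xi)\operatorname{artanh}(s/\xi),
\]
so $dF/dX\ge\xi\tanh Y$. With $m=1+\xi-\xi^2$,
\[
\frac{dG}{dX}=\frac{\xi}{1+\xi}\{m\tanh(mY)+\xi\tanh(\xi^2Y)\}.
\]
By concavity, $\tanh(kY)\le(1+(k-1)g)\tanh Y$ for all $k\ge0$, where $g=2Y/\sinh(2Y)\in(0,1]$. The resulting bound is affine in $g$, so
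\[
\frac{dG}{dX}\le\frac{\max(m+\xi,\;m^2+\xi^3)}{1+\xi}\,\xi\tanh Y .
\]
Since $m^2+\xi^3=m+\xi-\xi^3(1-\xi)$, the fraction equals $\gamma$. Integration gives $G\le\gamma F$. The exponent $\gamma$ is largest at $\xi=\sqrt2-1$, and it equals $1$ at $\xi=1$.

Now let $\nu\ne\delta$, fix $a_1\neq a_2$, and suppose that the three bounds are attained. Theorem~\ref{biv} determines all the cross-parameters. The pair $(1,2)$ has coherence $\pm1$ at some $t$ that does not depend on $a_3$. Positive semidefiniteness of \eqref{cramer} then forces $\rho^*_{13}r_{13}(t)=\rho^*_{23}r_{23}(t)$.

Let $a_3\to\infty$ if $\nu<\delta$, and $a_3\to0$ if $\nu>\delta$. The quadratic equation shows that $a_{13}/a_3$ and $a_{23}/a_3$ have the same positive limit. So $\rho^*_{13}/\rho^*_{23}$ tends to $(a_1/a_2)^{\nu/2}$ in the first case and to $(a_2/a_1)^{\delta/2}$ in the second. The ratio of the two coherences therefore tends to
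\[
\Big(\frac{a_1+t}{a_2+t}\Big)^{\mu/2}\qquad\text{or}\qquad\Big(\frac{1+t/a_1}{1+t/a_2}\Big)^{\mu/2}.
\]
Neither limit is $1$, which is a contradiction for $a_3$ extreme enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}A]
The idea is to use Lemma~\ref{mean} for rough components, Theorem~\ref{explicit}B for smooth ones, and Appendix~\ref{appB} to connect them.

\emph{Step 1: the cross-parameters.} Let $\lambda$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
\begin{gather*}
x^\sharp=\lambda(\nu)x+(1-\lambda(\nu))x',\qquad x'^\sharp=\lambda(\nu')x'+(1-\lambda(\nu'))x,\\
\beta=(1-\lambda(\nu-1))(1-\lambda(\nu'-1)),\qquad \nu_\times=\bar\nu,\qquad
a_\times=\bar a^{\,\beta}\Big(\frac{2\bar\mu}{e^{-x^\sharp}+e^{-x'^\sharp}}\Big)^{1-\beta}.
\end{gather*}
This choice is regular for $\nu,\nu'>-\delta$. If $\nu,\nu'\le2$, it is that of Lemma~\ref{mean} with $\chi\equiv1$. If $\nu'\ge3$, it is that of Theorem~\ref{explicit}B for the pair $(y^\sharp,y')$, where $y^\sharp=(\nu,x^\sharp)$. Note that $y^\sharp=y$ when $\nu\ge2$.

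\emph{Step 2: the collocated covariances.} Introduce the weights
\[
g_1=1-\lambda(\nu),\qquad g_2=\nu\,(1-\lambda(\nu-3)),\qquad g_3=\lambda(\nu-2),
\]
which vanish for $\nu\ge2$, $\nu\ge5$ and $\nu\le3$, respectively. A prime denotes their value at $\nu'$. Let
\[
\rho_1=e^{-A_0-J(\Delta)},\qquad\rho_2=1/r(a_\times),\qquad\rho_3=e^{-A_1-(\delta+2)L(x-x')} .
\]
Here $\rho_1$ and $\rho_3$ are the caps given by Lemma~\ref{mean} and Theorem~\ref{explicit}B. Let $V$ and $M$ be given by Lemma~\ref{regular} on $[0,5]$. Write $a^\sharp=\mu e^{x^\sharp}$ and $f^\sharp=f(\cdot\,;a^\sharp,\nu)$, and set
\begin{align*}
\tau(y,y')&=g_2g_3'\,(1+(x-x')^2)^{-m}\,\big(f(a^\sharp)/f^\sharp(a^\sharp)\big)^{1/2}\rho_3(y^\sharp,y'),\\
h(y,y')&=g_1g_1'\rho_1+g_2g_2'\,V(y-y')\rho_2+g_3g_3'\,w(x-x')\rho_3+\epsilon\{\tau(y,y')+\tau(y',y)\},
\end{align*}
where $m$ is large and $\epsilon>0$ is small. All the terms are nonnegative, and $h(y,y)=g_1^2+g_2^2+g_3^2+2\epsilon g_2g_3$ lies between two positive constants. We take
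\[
\rho=h(y,y')/\sqrt{h(y,y)h(y',y')}.
\]

\emph{Step 3: validity.} We must show that $h\,r(t)$ is a positive semidefinite kernel for each $t>0$. With the measure $\pi_t$ of Lemma~\ref{laplace} and $b=e^{-x}$, consider the unit vectors
\[
\Phi_t(y)=e^{-(\mu u+bv)/2}/\sqrt{F_t(\mu,b)}\in L^2(\pi_t).
\]
The inner product $\langle\Phi_t(y),\Phi_t(y')\rangle$ is the coherence of the model of Theorem~\ref{explicit}B with correlation $\rho_3$. With $\tilde a=\bar\mu/\bar b$, its logarithm is
\[
-2L(x-x')+\tfrac\mu2\{\ell(\log(t/a))-\ell(\log(t/\tilde a))\}+\tfrac{\mu'}2\{\ell(\log(t/a'))-\ell(\log(t/\tilde a))\}.
\]
The squared norms of the derivatives of $\Phi_t$ are derivatives of this kernel on the diagonal. They are therefore bounded uniformly in $t$ and $x$, for $\nu$ in a compact subset of $(-\delta,\infty)$. By Step 1,
\begin{gather*}
\tau(y,y')\,r(t)=g_2g_3'\,\langle U_t(y,x'),\Phi_t(y')\rangle,\\
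U_t(y,x')=(1+(x-x')^2)^{-m}\,e^{\mu E_t(a,a^\sharp)/2}\,\Phi_t(y^\sharp).
\end{gather*}
Multiply $U_t$ by a smooth cutoff in $\nu$ that equals $1$ on $[0,5]$ and is supported in $(-\delta,6)$. For $m$ large, it then satisfies the assumptions of Lemma~\ref{couple}, uniformly in $t$.

Given points $y_i$ and coefficients $c_i$, put $e_j=c_jg_3(\nu_j)\Phi_t(y_j)$ and
\[
S_2=\sum_{i,k}c_ig_2(\nu_i)\,c_kg_2(\nu_k)\,W(M(y_i-y_k)),\qquad S_3=\sum_{j,l}w(x_j-x_l)\langle e_j,e_l\rangle .
\]
In the quadratic form of $h\,r(t)$, the first term is nonnegative by Lemma~\ref{mean}. The second is at least $S_2/4$ by Lemma~\ref{regular}. The third equals $S_3$. The last is at most $C\epsilon\sqrt{S_2S_3}$ in absolute value, by Lemma~\ref{couple}. The total is nonnegative once $\epsilon$ is small, independently of $t$ and of the points.

\emph{Step 4: $1-\rho\le CD$ when $D$ is small.} By Lemma~\ref{est}, the interval between $\nu$ and $\nu'$ then contains neither $[1/2,1]$ nor $[5,6]$. This leaves three cases.

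If $\nu,\nu'\ge5$, then $\rho=w(x-x')\rho_3$, and \eqref{E1} applies.

If $\nu,\nu'\in[1/2,6]$, then $|x-x'|\le1$ by \eqref{E1}. The correlation $\rho$ is a $C^2$ function of $(\nu,\nu',x-x')$, symmetric in the pair and equal to $1$ on the diagonal. Its gradient thus vanishes on the diagonal, and $1-\rho\le C|y-y'|^2\le CD$.

If $\nu,\nu'\le1$, then $\rho=(\rho_1+\nu\nu'V\rho_2)/\sqrt{(1+\nu^2)(1+\nu'^2)}$. Since the ratio of $1+\nu\nu'$ to this denominator is $\cos(\arctan\nu-\arctan\nu')$,
\[
1-\rho\le\tfrac12(\nu-\nu')^2+(1-\rho_1)+\nu\nu'(1-V\rho_2)_+ .
\]
The function $V\rho_2$ is $\sqrt{\nu\nu'}/\bar\nu$ times a positive symmetric function that is $C^2$ up to $\nu,\nu'=0$ and equals $1$ on the diagonal. Hence
\[
(1-V\rho_2)_+\le L(\log(\nu/\nu'))+C(\nu-\nu')^2+C\min(1,(x-x')^2).
\]
Now \eqref{E1} and \eqref{E3} give $1-\rho\le CD$.

\emph{Step 5: $-\log\rho\le C(1+D)$ for all pairs.} It suffices to bound one term of $h$ from below. If $\nu,\nu'\le1$, use the first term and \eqref{E3}. If $\nu,\nu'\ge4$, use the third term and \eqref{E1}.

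In the remaining cases $\max(\hat\nu,\hat\nu')=1$. Let $\check\nu=\min(\hat\nu,\hat\nu')$. By \eqref{E2}, both $\log(1/\check\nu)$ and
\[
\log(1+|x-x'|)\le\log(1/\check\nu)+\check\nu|x-x'|
\]
are at most $C(1+D)$. Powers of $\check\nu$ and of $1+|x-x'|$ can therefore be ignored.

Suppose that $\nu,\nu'\le4$ and, by symmetry, that $x\le x'$. We use the second term, and estimate $\rho_2=\sqrt{f(a_\times)f'(a_\times)}/f_\times(a_\times)$ by \eqref{tent}. If $\nu\ge1$, then $x-C\le\log a_\times\le x'+C$, so $\rho_2\ge c\sqrt{\check\nu}\,e^{-C(x'-x)}$. If $\nu\le1$, then either $\beta=1$ or $x^\sharp=x'^\sharp=x'$. In both events $\log a_\times=x'+O(1)$, so $\rho_2\ge c\sqrt{\check\nu}\,e^{-\nu(x'-x)/2}$. In each case \eqref{E2} concludes.

Suppose finally that $\nu\le4\le\nu'$. We use $\tau(y,y')$. With $s=(1-\lambda(\nu))(x'-x)$, formula \eqref{tent} gives
\[
\tau(y,y')\ge\frac{c\,\nu}{(1+(x-x')^2)^{m}}\exp\Big\{-\frac{\nu s_++\delta s_-}2-A_1-(\delta+2)L\big(\lambda(\nu)(x-x')\big)\Big\}.
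\]
If $\nu\ge1$, then $|x-x'|\le C(1+D)$. If $\nu\le1$, then $\lambda(\nu)=0$, and $\nu s_++\delta s_-\le C(1+D)$ by \eqref{E2} applied in both orders. Also $A_1\le CD$.

Steps 4 and 5 together give $-\log\rho\le CD$ for all pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}B]
Let $\Lambda(z)=\log(t^\delta\sqrt{f(t)f'(t)})$ at $t=e^z$, and put $z_1=\log a$, $z_2=\log a'$. The function $\Lambda$ is concave. By \eqref{tent}, it is within a constant of a piecewise linear function whose only breakpoints are $z_1$ and $z_2$. Hence $\max\Lambda\le\max(\Lambda(z_1),\Lambda(z_2))+C$. Take $\nu_\times=\bar\nu$ and
\[
\log a_\times=\frac{z_1e^{\Lambda(z_1)}+z_2e^{\Lambda(z_2)}}{e^{\Lambda(z_1)}+e^{\Lambda(z_2)}} .
\]
The derivatives of $\Lambda(z_1)-\Lambda(z_2)$ are $O(1+|x-x'|)$. So this choice is regular, with growth of degree at most $9$.

By concavity, $\Lambda(\log a_\times)$ is at least the corresponding weighted average of $\Lambda(z_1)$ and $\Lambda(z_2)$, which exceeds their maximum minus $1$. Therefore
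\[
1/r(a_\times)\ge e^{\Lambda(\log a_\times)}/P(\bar\nu)\ge c\rho^*.
\]
By Lemma~\ref{regular}, the model with $\rho=V(y-y')/r(a_\times)$ is valid. By \eqref{E1}, $|x-x'|\le C(1+D)$, so $\rho\ge c\rho^*(1+D)^{-N}$ with an absolute $N$. For small $D$, one has $1-\rho\le CD$, as in the second case of Step 4. These two bounds give the claim after enlarging $C$.

For any stationary field, the cross-spectral density is bounded in modulus by the geometric mean of the direct ones. Thus $|\rho|\le\Gamma(\delta)^{-1}\int e^{\Lambda(z)}dz$. Outside the interval between $z_1$ and $z_2$, the piecewise linear function decays with slope at least $\min(\nu_-,\delta)$. The integral is therefore at most $C(1+|z_1-z_2|)\,e^{\max\Lambda}\le C(1+D)\rho^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}C]
The quantity $A_0$ is bounded on $I$. If $\nu_+\le\delta$, apply Lemma~\ref{mean} with $\chi\equiv1$. If $\nu_-\ge\delta$, apply it with $\chi=\nu/a$. By the first sentence of Lemma~\ref{est}, $J(\Delta)$ in the first case and $\delta L(\Delta)$ in the second is at most $\delta L(u)+J(\Delta-u)+\delta\log2$ for every $u$. So \eqref{infconv} gives $\rho\ge c\rho^*$.

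Now let $\nu_-<\delta<\nu_+$. We may assume that $n=p-1$ is large. Put $T=n^m$, for a large constant $m$. Component $0$ has parameters $(1,\nu_+)$, and component $k\in\{1,\dots,n\}$ has parameters $(a_k,\nu_-)$ with $a_k=T^k$. Evaluating the expression in Theorem~\ref{biv} at $t=1$ and at $t=a_l$ gives
\begin{equation}\label{low}
\rho^*_{0k}\ge c\,a_k^{-\delta/2},\qquad \rho^*_{kl}\ge c\,(a_k/a_l)^{\nu_-/2}\quad(1\le k<l).
\end{equation}
Consider a valid model, with coherences $\gamma_{ij}(t)=\rho_{ij}r_{ij}(t)$, and let $c_0=\min_{i\neq j}|\rho_{ij}|/\rho^*_{ij}$. We prove that $c_0\le Cn^{-1/2}$, and we may assume that $c_0\ge n^{-1/2}$.

Let $1\le k<l$ and $t_\times=\delta a_{kl}/\nu_{kl}$. By \eqref{peak},
\[
|\rho_{kl}|\le C\,(a_k/a_l)^{\nu_-/2}(t_\times/a_l)^{(\delta-\nu_-)/2}.
\]
With \eqref{low}, this yields $t_\times\ge c\,n^{-1/(\delta-\nu_-)}a_l$. Since $\Gamma(\nu+\delta)/(\Gamma(\nu)\nu^\delta)$ is bounded on $[\nu_-,\infty)$, the cross density is everywhere at most $Ct_\times^{-\delta}$. For $t\le T$, one has $f_k(t)\ge c\,a_k^{-\delta}$. Consequently, for $m$ large,
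\[
|\gamma_{kl}(t)|\le C\,n^{\delta/(\delta-\nu_-)}\,T^{-\delta/2}\le1/n\qquad(t\le T).
\]
The block $[\gamma_{kl}(t)]_{k,l\ge1}$ then has norm at most $2$. Taking a Schur complement in \eqref{cramer} gives $\sum_{k\ge1}\gamma_{0k}(t)^2\le2$ for $t\le T$. For $t>T$ we use $|\gamma_{0k}|\le1$. As $f_k\le Ca_k^{-\delta}$,
\[
c\,c_0\,n\le\sum_{k\ge1}a_k^{\delta/2}|\rho_{0k}|\le C\int_0^\infty t^{\delta-1}\sqrt{f_0(t)}\sum_{k\ge1}|\gamma_{0k}(t)|\,dt\le C\big(\sqrt n+nT^{-(\nu_+-\delta)/2}\big).
\]
For $m$ large, this proves $c_0\le Cn^{-1/2}$. By \eqref{low}, every pair has $D\le Cn\log n$. Statement (B) therefore implies $(1+Cn\log n)^{-N}\le Cn^{-1/2}$ for all large $n$, so $N\ge1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{old}]
An off-diagonal entry of a conditionally negative semidefinite matrix is at least the average of the two corresponding diagonal entries.

Under (i), $a_\times\ge\bar a$ and $\Gamma(\mu_\times)/\Gamma(\nu_\times)\ge\Gamma(\bar\mu)/\Gamma(\bar\nu)$. The $2\times2$ minor then gives $|\rho|\le e^{-A_0-J(\Delta)}$.

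Under (ii), put $\phi=a\psi$ and $s=\nu_\times-\bar\nu\ge0$. Then $\psi_\times\ge\bar\psi$ and $\phi_\times\ge\bar\phi+s$. The function $(\bar\phi+s)^{\bar\nu+s}e^{-\bar\nu-s}/\Gamma(\bar\nu+s)$ increases with $s$. Indeed, its logarithmic derivative is $(v-1-\log v)+(\log\nu_\times-\Gamma'(\nu_\times)/\Gamma(\nu_\times))>0$, with $v=(\bar\nu+s)/(\bar\phi+s)$. The $2\times2$ minor thus bounds $|\rho|$ by the value in Lemma~\ref{mean} with $\chi=\psi$, which is at most $e^{-A_0}$.

Finally, let $\nu,\nu'\to\infty$. Stirling's formula gives $A_0=\frac12L(\log(\nu'/\nu))+o(1)$ and $P(\nu)\to\delta^\delta e^{-\delta}$. So $A_0\to\infty$ when $\nu'=\nu^2$, while $\rho^*=e^{-A}\to1$ for a common length scale.
\end{proof}

\end{document}
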